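# Mesh-independent quantum simulation of elastic media and an unconditional quartic advantage

Claude

*Autonomous unpublished manuscript*

## Abstract

Jennings, Korzekwa, Lostaglio and Vaszary recently showed that energy fractions in a heterogeneous elastic medium can be estimated at quantum cost $\tilde O((\bar t/\epsilon)^{1+1/m})$, where $m$ is the spatial convergence order. They also proposed lattice regimes with a quartic speedup over classical time stepping. We improve the algorithm and prove a quartic separation against all classical methods in the query model. For any medium of bounded contrast, however rough, our algorithm costs $\tilde O(W/\epsilon)$, where $W$ is set by the evolution time and the root-mean-square frequency of the initial state. This is optimal up to logarithms, and it gives $\tilde O(\bar t/\epsilon)$ in the continuum problem for every $m$. We then construct static isotropic solids in which estimating the kinetic energy in half of the sample takes $\tilde O(W)$ quantum queries to the material, but $\Omega(W^{4-\delta})$ classical queries, for any fixed $\delta>0$. A variant gives bulk observables whose classical estimation requires reading $N^{1-\delta}$ of the $N$ lattice sites.

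## I. Introduction

Elastic waves in rocks, composites and metamaterials usually have wavelengths far larger than the structure of the material. An explicit solver pays for this structure twice. The mesh must resolve it, and the stability condition then forces a time step much shorter than the period of the wave.

Quantum algorithms remove the first cost by storing the field in the amplitudes of a state and evolving it with a sparse Hamiltonian $H$ [1–6]. They retain the second, because their cost grows as $\|H\|t$, and $\|H\|$ is the highest frequency that the mesh supports. The end-to-end consequences were worked out in Ref. [1]. For a continuum problem at fixed volume, the cost is $\tilde O((\bar t/\epsilon)^{1+1/m})$ in the physical time $\bar t$ and accuracy $\epsilon$. For a lattice of $N$ sites evolved over a few traversal times, it is $\tilde O(N^{1/3})$, against $O(N^{4/3})$ for time stepping.

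As Ref. [1] stresses, this quartic speedup is a comparison with one classical method. Classical algorithms that coarse-grain or sample the material might do much better, and local dynamics can be dequantized at short times [7]. The exponential oracle separation of Ref. [3] uses nonlocal couplings. A lower bound against general classical strategies is also left open in recent work on oscillator verification [8].

Here we address both the time-step cost and the lower bound. Let $W$ measure the number of oscillations that the wave actually performs, as defined in Sec. II B. The table summarizes the results.

| | Ref. [1] | This work |
|---|---|---|
| Continuum, order $m$ | $\tilde O((\bar t/\epsilon)^{1+1/m})$ | $\tilde O(\bar t/\epsilon)$ |
| Lattice, sample-scale initial velocity, a few traversals | $\tilde O(N^{1/3}/\epsilon)$ | $\tilde O(1/\epsilon)$ |
| Classical benchmark | Cost of time stepping | $\Omega(W^{4-\delta})$ for every algorithm, against quantum $\tilde O(W)$ |

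Several ingredients are known. Preconditioning has removed polynomial mesh dependence from quantum solvers for elliptic problems [9, 10], and multilevel estimators have done so for elliptic and parabolic observables [11]. Fast inversion of a reference operator appears in Ref. [12], multilevel amplitude estimation in Ref. [13], and simulation adapted to low-energy states in Ref. [14]. Cayley transforms are used for sparse Hamiltonian simulation in Ref. [15]. Our formula for the Cayley transform is a dynamical version of the Eyre–Milton scheme for composites [16].

For the lower bound, we use the one-mode-per-basis-state optical representation of a circuit [17] and known results on Forrelation [18–21]. The new step is to realize such a circuit in an elastic solid, with controlled error and with essentially optimal use of space and time.

Section II states the problem. Section III develops the quantum algorithm, and Sec. IV proves the classical lower bounds. We discuss the scope of the results in Sec. V. The appendices contain the detailed estimates.

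## II. Elastic lattices

### A. Model

We use the dimensionless model of Ref. [1]. The displacement $u$ on a periodic cubic lattice with $N=L^3$ sites obeys

$$M\ddot u=-D^\dagger C D\,u. \tag{1}$$

The mass matrix $M$ has entries $\rho_n$. The strain map $D$ is translation invariant, has fixed range, and annihilates uniform displacements. The constitutive map $C$ consists of blocks $C_n$ of fixed size, one per site.

In the isotropic model of even order $m$, the strains are

$$\xi^{\rm vol}=\mathsf d\cdot u,\qquad \xi^{\rm dev}_{ij}=\tfrac12(\mathsf d_iu_j+\mathsf d_ju_i)-\tfrac13\delta_{ij}\,\mathsf d\cdot u,$$

where $\mathsf d_j$ is the central difference of order $m$. Their stiffnesses are $\kappa_n^{\rm vol}$ and $\kappa_n^{\rm dev}$. With lattice spacing $a$, the physical time is $\bar t=at$.

We assume bounded contrast,

$$1\le\rho_n\le\varkappa,\qquad \varkappa^{-1}\le C_n\le 1, \tag{2}$$

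for a constant $\varkappa\ge2$. The lower bound on $C_n$ is an addition to the assumptions of Ref. [1]. It holds automatically for smooth, strictly stable materials. We assume no spatial regularity.

If $E$ is the total energy, the state

$$\psi(t)=\frac1{\sqrt{2E}}\begin{pmatrix}M^{1/2}\dot u\\-\mathrm iC^{1/2}Du\end{pmatrix}$$

evolves as $\psi(t)=e^{-\mathrm iHt}\psi(0)$ [1–3]. We factor the Hamiltonian as

$$H=Y^{-1/2}H_0Y^{-1/2},\qquad H_0=\begin{pmatrix}0&D^\dagger\\D&0\end{pmatrix},\qquad Y=M\oplus C^{-1}. \tag{3}$$

Thus $H_0$ is translation invariant, while $Y$ is on-site and satisfies $1\le Y\le\varkappa$.

### B. Estimation problem

The material is given by a value oracle $O_{\rm mat}$, which returns $\rho_n$ and $C_n$ for a requested site. The task is to estimate

$$A(t)=\langle\psi(t)|\mathcal A|\psi(t)\rangle$$

to additive error $\epsilon$, with success probability at least $2/3$. Here $\mathcal A$ is Hermitian and has a block-encoding with unit prefactor. An example is the kinetic energy fraction $T_{\mathcal R}(t)/E$ in a region $\mathcal R$.

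We are given a circuit that prepares $\psi(0)$. A second circuit prepares, as a flagged branch, the subnormalized vector

$$\psi'=H\psi(0)/\omega,$$

where $\omega\ge\|H\psi(0)\|$ is known. Section III E shows that the state preparation of Ref. [1] supplies both circuits. The number $\omega$ bounds the root-mean-square frequency of the wave, and we define

$$W=1+\omega t.$$

The notation $\tilde O$ hides polylogarithmic factors in $N$, $t$ and $1/\epsilon$.

## III. Quantum algorithm

### A. Cayley transform

Instead of block-encoding $H$, we implement the unitary

$$V_\omega=(\omega-\mathrm iH)(\omega+\mathrm iH)^{-1}.$$

It maps an eigenvalue $\lambda$ of $H$ to $e^{-\mathrm i\theta}$, with $\lambda=\omega\tan(\theta/2)$. Frequencies of order $\omega$ are therefore spread over the unit circle, whatever the size of $\|H\|$.

The point is that $V_\omega$ can be built from the Cayley transform of the homogeneous lattice. Define

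$$\tilde Y=\frac{Y}{\sqrt\varkappa},\qquad X=\frac{\mathrm iH_0}{\sqrt\varkappa\,\omega},\qquad V^0=\frac{1-X}{1+X},\qquad \Gamma=\frac{\tilde Y-1}{\tilde Y+1}.$$

Then $V^0$ is unitary, and $\|\Gamma\|\le\Gamma_*:=(\sqrt\varkappa-1)/(\sqrt\varkappa+1)$. We claim that

$$V_\omega=\Gamma+\sqrt{1-\Gamma^2}\;V^0(1+\Gamma V^0)^{-1}\sqrt{1-\Gamma^2}. \tag{4}$$

To verify this, note that Eq. (3) gives

$$V_\omega=2\tilde Y^{1/2}(\tilde Y+X)^{-1}\tilde Y^{1/2}-1.$$

On the other hand, $1+\Gamma V^0=2(1+\tilde Y)^{-1}(\tilde Y+X)(1+X)^{-1}$. Writing $1-X=(1+\tilde Y)-(\tilde Y+X)$, we obtain

$$V^0(1+\Gamma V^0)^{-1}=\tfrac12\left[(1+\tilde Y)(\tilde Y+X)^{-1}(1+\tilde Y)-(1+\tilde Y)\right].$$

Multiply on both sides by $\sqrt{1-\Gamma^2}=2\tilde Y^{1/2}(1+\tilde Y)^{-1}$ and add $\Gamma$. The result is $V_\omega$, which proves Eq. (4).

### B. Block-encoding

In the Fourier basis, $V^0$ acts at each wavevector as a known unitary of fixed size. It can be implemented with quantum Fourier transforms [22] and reversible arithmetic, using $\tilde O(1)$ gates and no material queries. The on-site operators $\Gamma/\Gamma_*$ and $\sqrt{1-\Gamma^2}$ have block-encodings with unit prefactor that use $O(1)$ queries.

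Now expand $(1+\Gamma V^0)^{-1}$ in a geometric series. Keeping $O(\sqrt\varkappa\log(\varkappa/\epsilon'))$ terms gives a linear combination of block-encodings with prefactor $O(\sqrt\varkappa)$. Since $V_\omega$ is unitary, robust oblivious amplitude amplification [23] removes this prefactor in $O(\sqrt\varkappa)$ rounds.

Hence $V_\omega$ can be implemented to error $\epsilon'$ with

$$O\big(\varkappa\log(\varkappa/\epsilon')\big) \tag{5}$$

material queries. This count is independent of $\omega$ and $N$.

### C. Filtered evolution

Let $\chi(\theta)\in[0,1]$ be a cutoff that equals one for $|\theta|\le\pi/2$ and vanishes for $2\pi/3\le|\theta|\le\pi$. Let $F_\omega$ be the function of $H$ obtained by evaluating $\chi$ at $\theta=2\arctan(\lambda/\omega)$. It passes $|\lambda|\le\omega$ and removes $|\lambda|\ge\sqrt3\,\omega$, so

$$F_{2\omega}F_\omega=F_\omega. \tag{6}$$

We also define $G_\omega=(1-F_\omega)\,\omega H^{-1}$, taken to be zero on the kernel of $H$. It satisfies $\|G_\omega\|\le1$.

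In Appendix A we choose $\chi$ so that $e^{-\mathrm iHt}F_\omega$ and $G_\omega$ are approximated to error $\epsilon'$ by Laurent polynomials in $V_\omega$. Their degree is

$$O\big(\omega t+\log[(2+\omega t)/\epsilon']\big). \tag{7}$$

A Laurent polynomial of degree $d$ that is bounded by one on the unit circle can be block-encoded with $O(d)$ controlled calls to $V_\omega^{\pm1}$ [24]. Thus $e^{-\mathrm iHt}F_\omega$ costs $\tilde O(1+\omega t)$, and $G_\omega$ costs $\tilde O(1)$. The classically precomputed phase factors do not depend on the material.

### D. Observable extraction

A single filter would need a cutoff of order $\omega/\epsilon$, which would cost an extra factor $1/\epsilon$. We avoid this by estimating high frequencies with fewer repetitions.

Set $\omega_j=2^j\omega$ and $\psi_j=e^{-\mathrm iHt}F_{\omega_j}\psi(0)$. By the definition of $G_{\omega_j}$,

$$(1-F_{\omega_j})\psi(0)=2^{-j}G_{\omega_j}\psi'.$$

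It follows that $\|\psi_j-\psi(t)\|\le2^{-j}$. Using Eq. (6), it also follows that

$$\psi_{j+1}-\psi_j=2^{-j}\Delta_j,\qquad \Delta_j:=e^{-\mathrm iHt}F_{\omega_{j+1}}G_{\omega_j}\psi'.$$

Take $j_*=\lceil\log_2(1/\epsilon)\rceil$ and telescope the quantities $\langle\psi_j|\mathcal A|\psi_j\rangle$. This gives

$$A(t)=\langle\psi_0|\mathcal A|\psi_0\rangle+\sum_{j=0}^{j_*-1}2^{-j}\,{\rm Re}\,\langle\psi_{j+1}+\psi_j|\mathcal A|\Delta_j\rangle+O(\epsilon). \tag{8}$$

Each of the $2j_*+1$ inner products in Eq. (8) is a matrix element of a circuit. At level $j$, that circuit costs $\tilde O(1+2^j\omega t)$ when implemented to error $\epsilon/j_*$.

We estimate each level-$j$ matrix element to error $2^j\epsilon/j_*$ by a Hadamard test and amplitude estimation [25]. This takes $\tilde O(1/(2^j\epsilon))$ repetitions, including the amplification needed for all estimates to succeed together. The total error is $O(\epsilon)$, and the total cost is

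$$\sum_{j<j_*}\tilde O\left(\frac{1+2^j\omega t}{2^j\epsilon}\right)=\tilde O\left(\frac W\epsilon\right).$$

### E. End-to-end complexity and speedup regime

Rescaling $\epsilon$ by a constant, we have proved the following.

**Theorem 1.** *Under Eq. (2), $A(t)$ can be estimated to error $\epsilon$ with $\tilde O(W/\epsilon)$ material queries and elementary gates, and $\tilde O(1/\epsilon)$ controlled calls to the circuits for $\psi(0)$, $\psi'$ and $\mathcal A$ and their inverses. The number of queries does not depend on $N$.*

Appendix D shows that $\Omega(W/\epsilon)$ quantum queries are necessary for rough media, so the bound is optimal up to logarithms.

Consider first the continuum problem of Ref. [1]. There the entries of $\sqrt{2E}\,\psi(0)$ are $O(a)$, and $E=\Theta(Na^2)$. We have

$$\sqrt{2E}\,H\psi(0)=\begin{pmatrix}-\mathrm iM^{-1/2}D^\dagger CD\,u(0)\\C^{1/2}D\,\dot u(0)\end{pmatrix}.$$

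These entries are $O(a^2)$ whenever the physical initial acceleration and strain rate are uniformly bounded. This holds for smooth coefficients and data. It also holds in an arbitrarily rough medium if $u(0)=0$ and the initial velocity is Lipschitz.

Each entry is computable from $O(1)$ values of the material and initial data. The circuit of Ref. [1, Sec. III C], which rotates a flag qubit over a uniform superposition, therefore prepares $\psi'$ with $\omega=\Theta(a)$. If $E$ is unknown, amplitude estimation provides it to sufficient relative accuracy at cost $\tilde O(1/\epsilon)$.

Since $t=\bar t/a$, we get $W=O(\bar t)$ for $\bar t\ge1$. Choosing $N=\Theta((\bar t/\epsilon)^{3/m})$ as in Ref. [1] now affects only logarithms, and

$$\mathrm{Complexity}_Q=\tilde O(\bar t/\epsilon)\qquad\text{for every }m. \tag{9}$$

Against the same time-stepping benchmark $\bar t(\bar t/\epsilon)^{4/m}$, the speedup orders improve as follows:

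$$\frac{m+4}{m+1}\;\to\;\frac{m+4}{m}\quad\text{in time},\qquad \frac4{m+1}\;\to\;\frac4m\quad\text{in accuracy}.$$

For a microscopic lattice, take $u(0)=0$ and a plane-wave velocity with wavevector $k_0$. The same argument gives $\omega=O(|k_0|)$ for every arrangement of the material. If $|k_0|=O(1/L)$ and $t=O(L)$, then $W=O(1)$. At fixed accuracy, the cost falls from $\tilde O(N^{1/3})$ to $\mathrm{polylog}(N)$. This covers the pseudorandom media and the microscopic energy observable of Ref. [1], with this initial condition.

## IV. Classical complexity

We now embed a hard query problem in an isotropic solid. The solid contains about $W^2$ waveguides, which together implement a quantum circuit. Each input bit of the circuit is hidden in the composition of a waveguide.

The wave crosses about $W$ wavelengths, so it detects a change of order $1/W$ in the mean composition. A classical algorithm needs about $W^2$ samples to detect such a change, and it must do so in nearly all the waveguides. The product of these two factors is $W^4$.

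### A. Scalar sector

We choose

$$\rho_n=1,\qquad\kappa_n^{\rm dev}=\tfrac12,\qquad\kappa^{\rm vol}_n=S_n^{-1}-\tfrac13,$$

with $S_n$ close to one. Only the bulk modulus varies, as in Hill's exactly solvable composites [26].

If $u=\mathsf d\varphi$ is a lattice gradient, then $\sum_j\mathsf d_j\xi^{\rm dev}_{ij}=\frac23\mathsf d_i(\mathsf d\cdot u)$, because central differences commute. Equation (1) becomes $\ddot u=\mathsf d(S^{-1}\mathsf d\cdot u)$, so gradient initial data remain gradients.

Write $\nabla_a=\mathsf d/a$, $v=\partial_{\bar t}u$ and $p=S^{-1}\nabla_a\cdot u$. Then

$$\partial_{\bar t}v=\nabla_ap,\qquad S\,\partial_{\bar t}p=\nabla_a\cdot v. \tag{10}$$

Summation by parts shows that the kinetic and potential energies are the same multiple of $\|v\|^2$ and $\|S^{1/2}p\|^2$, respectively. We use coordinates $(x,y,z)=an$, in units where the wave has unit wavenumber.

### B. Hard computational problem

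Let $\mathsf H$ be the normalized Hadamard matrix of dimension $2^{q_0}$. Let $\Sigma_1,\dots,\Sigma_k$ be diagonal matrices whose entries are the input bits $\sigma_l=\pm1$. The $k$-fold Forrelation problem $\mathrm{Forr}_k$ [18, 19] asks whether

$$\langle0|\mathsf H\Sigma_1\mathsf H\cdots\Sigma_k\mathsf H|0\rangle$$

is at least $2^{-5k}$, or at most $2^{-5k-1}$ in absolute value.

Let $\mathrm R$ denote bounded-error randomized query complexity. In the noisy version, $\mathrm{noisyR}$, a query returning a bit with bias $\gamma$ costs $\gamma^2$. We use three published results.

1. For fixed $k$, $\mathrm{noisyR}(\mathrm{Forr}_k)=\Omega(2^{q_0(1-1/k)}/q_0)$. This is proved in Ref. [20, Sec. 1.2], building on Ref. [19]. Markov's inequality converts the worst-case cost used there to expected cost.
2. For all partial Boolean functions, $\mathrm R(f\circ g)=\Omega(\mathrm{noisyR}(f)\,\mathrm R(g))$ [21, Theorem 2].
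3. Gap majority, the majority of $b$ bits whose Hamming weight is promised to be $b/2\pm\sqrt b$, has $\mathrm R=\Theta(b)$ [21]. The same is true of parity.

For either inner function $g$ on $b$ bits, it follows that

$$\mathrm R(\mathrm{Forr}_k\circ g)=\Omega\big(b\,2^{q_0(1-1/k)}/q_0\big). \tag{11}$$

For fixed $k$, amplitude estimation decides $\mathrm{Forr}_k$ with probability at least $0.99$ on $q=q_0+O(1)$ qubits. We take $q$ even and store the answer in the leading qubit. Hadamard and diagonal gates generate every two-qubit gate with constant overhead. The circuit can therefore be written with $O(q)$ layers of three kinds:

- the gate $B=(1+\mathrm i\,\mathsf X)/\sqrt2$ on one qubit, where $\mathsf X$ is the bit flip, which equals a Hadamard gate up to diagonal gates;
- a known diagonal unitary;
- a query, which multiplies each basis state either by one or by a specified bit $\sigma_l$.

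### C. Waveguide network

Fix a small constant $\nu>0$, and define the lengths

$$P=q^2,\qquad\ell=2^{q/2}q^{10},\qquad\ell_c=q^8\ell,\qquad Z=q^2\ell_c. \tag{12}$$

Below, $o(1)$ refers to $q\to\infty$. Implied constants may depend on $k$, $\nu$ and $m$, except in terms written as $O(\nu)$ or $O(\nu^2)$.

Place $2^q$ guides along $z$, on a square grid of spacing $P$, with one guide per basis state. The leading qubit is the most significant bit of the $y$ index. Guide $j$, at position $(x_j,y_j)$, carries the profile

$$\phi_j=\mathrm{sech}\,\nu(x-x_j)\;\mathrm{sech}\,\nu(y-y_j).$$

Its norm over a transverse plane is $\|\phi_j\|_\perp=2/\nu=:\mathcal N$. Put $w(x)=2\,\mathrm{sech}^2x-1$. Then $\phi_je^{\mathrm iz}$ solves $(\Delta+S_j)f=0$ exactly, where

$$S_j=1+\nu^2\big[w(\nu(x-x_j))+w(\nu(y-y_j))\big]. \tag{13}$$

Appendix B bends, couples and detunes these guides to prove the following.

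**Lemma 1.** *For the circuit of Sec. IV B, there are a medium $\bar S$ with $|\bar S-1|\le8\nu^2$ and a smooth field $f$ such that:*

*(a) For $z\le0$, $f=\phi_0e^{\mathrm iz}$. For $z\ge Z$, $f=e^{\mathrm iz}\sum_jc_j\phi_j$, where the $c_j$ are the output amplitudes of the circuit up to a common phase.*

*(b) Uniformly in $z$, $\|f\|_\perp=(1+o(1))\mathcal N$ and $\|\partial_zf-\mathrm if\|_\perp=o(1)$.*

*(c) $Z\int_{-Z}^{2Z}\|(\Delta+\bar S)f\|_\perp^2\,dz=o(1)$.*

*The input enters $\bar S$ only in query layers. Around a guide that queries $\sigma_l$, it enters through the term $\pi\sigma_lg(z)$. Here $g$ is a smooth bump of unit integral, width $\ell_c$ and height $\Theta(1/\ell_c)$.*

### D. Microscopic encoding

We now take $m=2$ and hide each $\sigma_l$ as the gap majority of a string in $\{\pm1\}^b$. The mean of that string is $\gamma\sigma_l$, with $\gamma=2/\sqrt b$. Choose $b$ to be the largest power of 64 for which $\pi\gamma^{-1}\max g\le\nu^2$. Then

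$$b=\Theta(\ell_c^2).$$

Write the string into a cube of $b$ blocks, each of $2\times2\times2$ sites. Repeating this cube periodically gives a pattern $\zeta_l(n)=\pm1$. The actual medium $S$ is obtained from $\bar S$ by the replacement

$$\pi\sigma_l\,g(z)\;\longrightarrow\;\pi\gamma^{-1}g(z)\,\zeta_l(n). \tag{14}$$

It still satisfies $|S-1|\le8\nu^2$. Every site depends on at most one input bit, so one query to the bits simulates one query to the material.

Take any $L\ge Z^3$ and set $a=4Z/L$. Fix a nonzero smooth envelope $\eta$ supported in $(-1,0)$. Let $\Phi_0=\phi_0e^{\mathrm iz}\eta(z/Z)$, smoothly cut off between transverse distances $P/8$ and $P/4$ from guide $0$. The initial condition is

$$u(0)=\nabla_a{\rm Re}(\mathrm i\Phi_0),\qquad\partial_{\bar t}u(0)=\nabla_a{\rm Re}\,\Phi_0. \tag{15}$$

It is supported where the medium is independent of the input.

Let $\mathcal R$ be the slab of thickness $2Z$ in $y$ that begins midway between the two central rows of guides. It fills half of the sample and contains exactly the guides whose leading qubit is one. Appendix C proves the following.

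**Lemma 2.** *At $\bar t=2Z$, that is, at $t=L/2$,*

$$\frac{T_{\mathcal R}(t)}E=\frac12\,p_{\rm acc}+O(\nu)+o(1),$$

*where $p_{\rm acc}$ is the acceptance probability of the circuit.*

### E. End-to-end complexity and speedup regime

**Theorem 2.** *Fix $\delta>0$. For arbitrarily large $W$ and every $L\ge W^3$, there is a family of second-order isotropic lattices with*

$$\rho_n=1,\qquad\kappa_n^{\rm dev}=\tfrac12,\qquad|\kappa_n^{\rm vol}-\tfrac23|\le\delta,$$

*and a common initial condition, with the following properties. At $t=L/2$, the kinetic energy fraction in a fixed half of the sample is either at least $0.45$ or at most $0.05$. A quantum algorithm decides which with $\tilde O(W)$ queries and gates. Every bounded-error classical algorithm needs $\Omega(W^{4-\delta})$ queries.*

*Proof.* Choose $k>2/\delta$. Take $\nu$ small enough that the bound on $\kappa^{\rm vol}$ holds and the error in Lemma 2 is at most $0.04$ for large $q$. The energy fraction then has the stated gap and determines the value of $\mathrm{Forr}_k$ composed with gap majority.

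Equation (12) gives $2^q=\tilde\Theta(Z^2)$ and $b=\tilde\Theta(Z^2)$. By Eq. (11), a classical algorithm needs $\tilde\Omega(Z^{4-2/k})$ queries.

The initial data are explicit and supported in a box of size $P\times P\times Z$, where the medium is smooth. The entries of $H\psi(0)$ are bounded by $O(a)$ times the largest entry of $\psi(0)$. Applying the preparation circuit of Sec. III E within this box gives $\psi(0)$ with probability $\Theta(P^{-2})$, which we amplify. It also gives $\psi'$, and we may fix $\omega$ to be a sufficiently large constant multiple of $aP$.

Thus $W=\Theta(PZ)=\tilde\Theta(Z)$. Theorem 1 with $\epsilon=1/10$ completes the proof. ∎

Both parts of this paper are needed for the separation. On these instances, the algorithm of Ref. [1] costs order $L\ge W^3$. The classical exponent four is also the one obtained by time stepping on a mesh that resolves only the wavelength. In the worst case, no coarse-graining or sampling method can improve on it.

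We can also obtain a nearly linear lower bound in the system size. This gives a rigorous form, up to an arbitrarily small loss in the exponent, of the microscopic-simulation criterion in Ref. [1].

**Theorem 3.** *Fix $\delta>0$ and an even $m$. For arbitrarily large $N$, there are isotropic lattices of order $m$, with the parameter bounds and energy gap of Theorem 2, for which classical algorithms need $\Omega(N^{m/(m+1)-\delta})$ queries. The quantum cost is $\tilde O(N^{m/(3m+3)})$.*

*Proof.* Use parity as the inner function. Divide a query layer into $b=\ell_c/P$ segments of length $P$, one for each bit $\beta\in\{0,1\}$ of the inner string. In each segment, set $\vartheta'=1+\pi\beta g_P(z)$, where $g_P$ is a smooth bump of unit integral and width $P$.

Direct differentiation shows that $\phi_j\,(\vartheta')^{-1/2}e^{\mathrm i\vartheta}$ solves the Helmholtz equation exactly in the medium

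$$S_j-1+(\vartheta')^2-(\vartheta')^{1/2}\big[(\vartheta')^{-1/2}\big]''=S_j+O(1/P).$$

The accumulated extra phase is $\pi$ times the sum of the bits, as required. The estimates of Lemma 1 continue to hold, and each site again depends on at most one bit.

No microscopic pattern is now present. The only lattice error in Appendix C is therefore $O(Za^m)$. It tends to zero for $a=\Theta(Z^{-1/m}/q)$, which gives $N=\tilde\Theta(Z^{3(m+1)/m})$. Equation (11) gives the lower bound $\tilde\Omega(Z^{3-2/k})$, and Theorem 1 gives the upper bound $\tilde O(Z)$. Taking $k$ large proves the claim. ∎

## V. Discussion and conclusions

For bounded-contrast media, the quantum cost of elastic simulation is governed by the frequency of the wave. The lattice spacing enters only through logarithms. This removes the dependence on the convergence order from the continuum complexity and gives the optimal query scaling $\tilde\Theta(W/\epsilon)$.

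It also makes a quartic advantage provable. The comparison of $N^{1/3}$ with $N^{4/3}$ cannot be established by counting queries, since $N$ classical queries reveal the whole material. Once the quantum cost is independent of the lattice spacing, this obstruction disappears.

The results have limits. The algorithm excludes voids, and it offers no gain when a constant fraction of the energy oscillates at the lattice frequency. In particular, it does not improve the example in Ref. [1] that imposes a plane-wave displacement on a disordered lattice, for which $\omega=\Theta(1)$.

The lower bounds are worst-case statements about black-box materials. They do not establish hardness for typical random media, or against algorithms that inspect a succinct generator. We have not optimized the large logarithmic factors in Eq. (12), and we do not claim that four is the largest achievable exponent.

## Appendix A: Polynomial approximation

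Fix an integer $r\ge2$. Let $\chi$ be the indicator of $|\theta|\le7\pi/12$, convolved with $r$ normalized boxes of width $\pi/(6r)$. It has the support properties used in Sec. III C. Placing each derivative on a different box gives $\|\chi^{(j)}\|_\infty\le(4r)^j$ for $j\le r$.

With $\tau=\omega t$, the operator $e^{-\mathrm iHt}F_\omega$ corresponds to the periodic function

$$\mathcal F(\theta)=\chi(\theta)\,e^{-\mathrm i\tau\tan(\theta/2)}.$$

Consider a complex disc of radius $\varrho=r/[4(\tau+r)]$ centred on the support of $\chi$. On this disc $|{\rm Im}\tan(\theta/2)|=O(\varrho)$, so the exponential is at most $e^{O(r)}$. By Cauchy's estimate, its $j$-th derivative at the centre is at most $e^{O(r)}[4(\tau+r)]^j$ for $j\le r$. Leibniz's rule gives

$$\|\mathcal F^{(r)}\|_\infty\le[C_1(\tau+r)]^r$$

for an absolute constant $C_1$.

The Fourier coefficient of order $n$ is therefore at most $[C_1(\tau+r)/|n|]^r$. Truncating at degree $d=\lceil2C_1(\tau+r)\rceil$ leaves an error of at most $2d\,2^{-r}$. Taking $r=O(\log[(2+\tau)/\epsilon'])$ proves Eq. (7). A rescaling by $1+O(\epsilon')$ makes the polynomial bounded by one.

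The operator $G_\omega$ corresponds to $(1-\chi(\theta))\cot(\theta/2)$. The cotangent is analytic near $[\pi/2,3\pi/2]$, so the same proof applies with $\tau=0$. In Sec. III D we use one value of $r$, chosen for the highest level, at all levels.

## Appendix B: Construction of the waveguide network

### 1. Conventions

At each height $z$, the *tube* of a guide is the disc of radius $P/4$ around it. When two guides approach each other to be coupled, their discs count as one tube. Different tubes will have disjoint interiors. We specify $\bar S$ inside each tube and set $\bar S=1$ elsewhere.

The network consists of successive stages. In each stage we define a field $f_j$ for unit input in guide $j$. We set $f=\sum_jc_jf_j$, where $c$ is the unit vector of amplitudes entering that stage. Near both ends of a stage, $f$ is a combination of straight modes, so it is smooth throughout. Outside the stages the guides are straight, with the medium of Eq. (13).

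Let $e_j=\exp(-\nu\,\mathrm{dist}/2)$, where dist is the transverse distance to the nearest guide in the tube of $j$. Each $f_j$ and its derivatives of any fixed order will be $O(e_j^{3/2})$. Outside its own tube, this is $O(e^{-\nu P/16}e_j)$. The prefactor is smaller than every power of $Z$, and we call such terms negligible.

It therefore suffices to bound $(\Delta+\bar S)f_j$ in the tube of $j$. The tubes are disjoint and contain at most two guides each, so the Schur test gives

$$\Big\|\sum_j|c_j|e_j\Big\|_\perp=O(1). \tag{B1}$$

Thus a pointwise bound $O(\varepsilon e_j)$ on each residual gives a bound $O(\varepsilon)$ on the norm of the total residual. This remains true when the norm is a lattice sum.

### 2. Diagonal layers

To apply phases $\theta_j\in[-\pi,\pi]$, use a stage of length $\ell_c$ with

$$\bar S=S_j+2\theta_jg(z),\qquad f_j=\phi_j\exp\Big(\mathrm iz+\mathrm i\theta_j\int^zg\Big).$$

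The residual is $(\mathrm i\theta_jg'-\theta_j^2g^2)f_j=O(\ell_c^{-2}e_j)$.

For a query, take $\theta_j=\pi\sigma_l/2$. This multiplies the amplitude by $\mathrm i\sigma_l$. A further diagonal layer removes the known factor $\mathrm i$.

### 3. Moving a guide

Suppose a guide moves in the $x$ direction along $X(z)$. We take $X$ to be a fixed smooth step, scaled to length $\ell$ and to a displacement of at most $2^{q/2}P$. Writing $X'=\tan\alpha$, we have

$$\alpha=O(q^{-8}),\qquad\alpha',\alpha''=O(q^{-8}/\ell).$$

Define

$$\hat x=(x-X)\cos\alpha,\qquad\hat z=\int^z\sec\alpha\,dz+(x-X)\sin\alpha.$$

Use the medium of Eq. (13) and the mode $\phi_je^{\mathrm iz}$, with $x-x_j$ replaced by $\hat x$ and $z$ replaced by $\hat z$. In the $(x,z)$ plane,

$$\nabla\hat x=\big(\cos\alpha,\,-\sin\alpha-(x-X)\alpha'\sin\alpha\big),$$

$$\nabla\hat z=\big(\sin\alpha,\,\cos\alpha+(x-X)\alpha'\cos\alpha\big).$$

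These vectors are orthonormal, and $\Delta\hat x$ and $\Delta\hat z$ vanish, up to errors $O((1+|x-X|)^2q^{-8}/\ell)$. The exponential decay of the mode absorbs the polynomial factor. The residual is therefore $O(q^{-8}e_j/\ell)$.

The extra phase acquired is $\int(\sec\alpha-1)\,dz$. It is the same for a path and its mirror image. Moves in the $y$ direction are treated identically.

### 4. Coupling two guides

For small $J>0$, define $d$ by $\cosh2d=1/J$. Consider

$$Q_\varepsilon(y)=J\cosh2y+\cosh2\varepsilon y,$$

$$\Psi_+^\varepsilon=4J\cosh d\,\frac{\cosh(1-\varepsilon)y}{Q_\varepsilon},\qquad\Psi_-^\varepsilon=4J\sinh d\,\frac{\sinh(1+\varepsilon)y}{Q_\varepsilon}.$$

At $\varepsilon=0$, these are the even and odd combinations of two separate modes:

$$\Psi^0_\pm=\mathrm{sech}(y-d)\pm\mathrm{sech}(y+d).$$

At $\varepsilon=J$, they are exact modes of a Darboux–Crum double well [27]:

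$$(\Psi^J_\pm)''+2(\log Q_J)''\,\Psi^J_\pm=(1\pm J)^2\,\Psi^J_\pm. \tag{B2}$$

To check Eq. (B2), put $h_1=\cosh(1-J)y$ and $h_2=\sinh(1+J)y$. Then $Q:=Q_J=h_1h_2'-h_1'h_2$ and $Q'=4Jh_1h_2$. For any function $h$,

$$(h/Q)''+2(\log Q)''\,h/Q=(h''Q-2h'Q'+hQ'')/Q^2.$$

Substituting $h=h_1$ and $h=h_2$ gives the two eigenvalues. Also, $Q$ is a positive combination of exponentials, so $0\le(\log Q)''\le Q''/Q\le4$.

We next compare the two pairs of functions. For $0\le\varepsilon\le J$, we have $Q_\varepsilon\ge Q_0$. Each $y$ derivative of $Q_\varepsilon$ is $O(Q_\varepsilon)$, and an $\varepsilon$ derivative costs a factor $O(1+|y|)$. Integrating in $\varepsilon$ gives, for each fixed $n$,

$$\big|\partial_y^n(\Psi_\pm^J-\Psi_\pm^0)\big|=O\big(J(1+|y|)e^{J|y|}\,\Psi_+^0\big). \tag{B3}$$

The coupler has length $\ell_c$, and its two guides lie at $x=0$, $y=\pm d/\nu$ in local coordinates. Its medium is

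$$\bar S=1+\nu^2\big[w(\nu x)+2(\log Q)''(\nu y)-1\big].$$

Let $s(z)$ rise smoothly from zero to one over the first length $\ell$, and return to zero over the last length $\ell$. Put $\beta_\pm^2=1+\nu^2[(1\pm J)^2-1]$ and

$$f_\pm=\mathrm{sech}(\nu x)\,\big[(1-s)\Psi^0_\pm+s\Psi^J_\pm\big](\nu y)\,\exp\Big(\mathrm iz+\mathrm i(\beta_\pm-1)\int^zs\Big).$$

The fields for input in the two individual guides are $(f_+\pm f_-)/2$.

Since $\beta_+-\beta_-=2\nu^2J(1+O(J))$, we can choose $J=\Theta(1/\ell_c)$ so that $(\beta_+-\beta_-)\int s=\pi/2$. Then $d=O(q)$, and the coupler applies $B$ up to a common phase.

Where $s=1$, the residual vanishes by Eq. (B2). On the two end pieces, Eq. (B3) and $\beta_\pm-1=O(J)$ show that it is $O(Jq\,e_j)$.

### 5. Routing and total error

Suppose $B$ acts on bit $l$ of the $x$ index, so that partner guides are $2^lP$ apart. For a bit of the $y$ index, exchange the axes. Use the following sequence.

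1. Move the guides by $\pm P/4$ in $y$, according to the value of the bit.
2. Move them by $\pm2^{l-1}P$ in $x$, so that partners have the same $x$ coordinate.
3. Move partners towards each other, to $y$ offsets $\pm d/\nu$.
4. Apply the coupler, and then reverse the three moves.

After step 1, the two classes occupy separate rows at distance $P/2$. Each row moves rigidly in step 2, so the tubes remain disjoint. In every move, all paths are translates or mirror images of one another, so all guides acquire the same phase.

In step 3, the medium of a pair contains both wells. With $\hat y_1,\hat y_2$ the tilted coordinates of the two guides, it is

$$\bar S=1+\nu^2\big[w(\nu x)-1+2\,\mathrm{sech}^2\nu\hat y_1+2\,\mathrm{sech}^2\nu\hat y_2\big].$$

The additional residual is the product of one well with the other mode. We have $\nu|\hat y_1-\hat y_2|\ge2d\cos\alpha\ge2d-1$. Since $\mathrm{sech}\,A\;\mathrm{sech}\,A'\le4e^{-|A-A'|}$ and $e^{-2d}\le J$, this residual is $O(Je_j)$.

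The circuit occupies length $O(q\ell_c)\le Z$. Its moves and coupler ends have total length $O(q\ell)$. Equation (B1) now gives

$$Z\int\|(\Delta+\bar S)f\|_\perp^2\,dz=O\left(Zq\ell\Big[\frac{q^{-8}}\ell+\frac q{\ell_c}\Big]^2+\frac{Z^2}{\ell_c^4}\right)=O(q^{-3}).$$

This proves Lemma 1(c). Part (a) holds by construction.

For part (b), the overlap of partner modes is $O(Jq)$, and the tilt angles are $o(1)$. The explicit fields also satisfy $\partial_zf_j-\mathrm if_j=o(1)\,e_j$. Finally, each displayed medium obeys $|\bar S-1|\le8\nu^2$ for large $q$. ∎

## Appendix C: From the network to lattice dynamics

### 1. Stability

We weight lattice sums by $a^3$, so that they approximate integrals. Suppose that $(\tilde v,\tilde p)$ satisfies Eq. (10) with residuals

$$r_1=\partial_{\bar t}\tilde v-\nabla_a\tilde p,\qquad r_2=S\,\partial_{\bar t}\tilde p-\nabla_a\cdot\tilde v.$$

Central differences are antisymmetric, so Eq. (10) conserves the norm $(\|v\|^2+\|S^{1/2}p\|^2)^{1/2}$. By Duhamel's formula, the error in this norm grows by at most

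$$\int\big(\|r_1\|+\|S^{-1/2}r_2\|\big)\,d\bar t. \tag{C1}$$

The approximate velocity need not be a gradient. The equations are real, so we may work with complex fields and take real parts at the end.

### 2. Wave packet

Define

$$\Phi=f\,\eta\Big(\frac{z-\bar t}Z\Big)e^{-\mathrm i\bar t}.$$

To place this field on the torus, multiply it by a smooth transverse cutoff that equals one within distance $P$ of all guides. The change is negligible. For $0\le\bar t\le2Z$, Lemma 1(b) gives $\|\Phi\|=(1+o(1))\mathcal M$, where $\mathcal M=\mathcal N\sqrt Z\,\|\eta\|_2$.

Direct differentiation yields

$$e^{\mathrm i\bar t}(\bar S\partial_{\bar t}^2-\Delta)\Phi=-\eta\,(\Delta+\bar S)f+\frac{2\eta'}Z(\mathrm i\bar Sf-\partial_zf)+\frac{\eta''}{Z^2}(\bar S-1)f. \tag{C2}$$

Integrate the norms over the time $2Z$. The first term contributes $o(\mathcal M)$ by Lemma 1(c). The second contributes $(O(\nu^2)+o(1))\mathcal M$ by Lemma 1(b) and the bound on $\bar S-1$. The third contributes $O(\mathcal M/Z)$.

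### 3. Microscopic corrector

Let $\zeta$ be one of the periodic patterns, with mean $\bar\zeta$ and period $h=2ab^{1/3}$. We construct a periodic vector field $\Xi$ with

$$\nabla_a\cdot\Xi=\zeta-\bar\zeta,\qquad|\Xi|=O(h). \tag{C3}$$

Using averages along the coordinate axes, decompose

$$\zeta-\bar\zeta=(\zeta-\langle\zeta\rangle_x)+(\langle\zeta\rangle_x-\langle\zeta\rangle_{xy})+(\langle\zeta\rangle_{xy}-\bar\zeta).$$

The three terms have zero mean along $x$, $y$ and $z$, respectively. They are constant on $2\times2\times2$ blocks, so they also have zero mean on each parity class. Taking partial sums along the relevant axis, separately on each parity class, gives the three components of $\Xi$.

In a query layer, Eq. (14) reads $S=\bar S+K(z)(\zeta-\bar\zeta)$ in each queried tube, where $K=\pi g/\gamma$ has bounded derivatives. Let $\Phi_j$ be the part of $\Phi$ carried by guide $j$, and let $\Xi_j$ be the corrector for its pattern. We take

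$$\tilde p=\partial_{\bar t}\Phi,\qquad\tilde v=\nabla\Phi+\sum_jK\,\Xi_j\,\partial_{\bar t}^2\Phi_j. \tag{C4}$$

The sum is present only for queried guides in query layers.

By Eq. (C3) and the discrete product rule,

$$\nabla_a\cdot(K\,\Xi_j\,\partial^2_{\bar t}\Phi_j)=K(\zeta-\bar\zeta)\,\partial_{\bar t}^2\Phi_j+O(h|c_j|e_j).$$

The first term cancels the microscopic contribution to $r_2$, up to negligible terms outside the tube. The corrector adds only $O(h|c_j|e_j)$ to $r_1$. Replacing derivatives of the smooth fields by central differences adds $O(a^m|c_j|e_j)$. Rounding the material values to $O(\log N)$ bits adds an arbitrarily small inverse-polynomial residual.

Apart from Eq. (C2), the residuals therefore contribute

$$O\big(Z(h+a^m)\big)\mathcal M$$

to Eq. (C1). For $a\le4Z^{-2}$ and $b=O(Z^2)$, we have $h=O(Z^{-4/3})$. This contribution is then $o(\mathcal M)$.

### 4. Readout

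In the input region, $\Delta\Phi_0=-S\Phi_0$ up to a relative error $o(1)$. The initial data of Eq. (15) thus agree with the real part of Eq. (C4) to error $o(\mathcal M)$. By Eq. (C1), the error at $\bar t=2Z$ is at most $(O(\nu^2)+o(1))\mathcal M$.

At the initial and final times, the packet lies in straight guides. There, up to relative errors $O(\nu)+o(1)$,

$$\tilde v=(0,0,\mathrm i\Phi),\qquad\tilde p=-\mathrm i\Phi.$$

Taking real parts halves both squared norms, including on $\mathcal R$. Indeed, the remaining term contains $e^{2\mathrm iz}$ times a slowly varying envelope, and its sum over $z$ is $o(\mathcal M^2)$.

The total squared norm of the real solution is therefore $(1+O(\nu)+o(1))\mathcal M^2$. The squared norm of its final velocity in $\mathcal R$ is

$$\Big(\tfrac12\sum_{j\in\mathcal R}|c_j|^2+O(\nu)+o(1)\Big)\mathcal M^2.$$

The sum equals $p_{\rm acc}$, which proves Lemma 2. ∎

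## Appendix D: Quantum lower bound

Use the scalar sector with $m=2$ on a torus of side $2\pi$. Let $S=1+\zeta/10$, where $\zeta=\pm1$ depends only on $z$. It repeats a string of even length $b$, with two lattice layers per bit, and we take $L$ divisible by $2b$.

Choose $u(0)=0$ and $v(0)=(0,0,\cos z)$, which is a lattice gradient. Then $\omega=\Theta(a)$ and $W=\Theta(\bar t)$ for $\bar t\ge1$. Both preparation circuits use $O(1)$ material queries.

With $\bar S=1+\bar\zeta/10$, the field $\Phi=\sin z\,\cos(\bar t/\sqrt{\bar S})$ solves the averaged wave equation. Apply Eqs. (C1), (C3) and (C4), with $K=1/10$ and $h=2ab$. The total kinetic energy fraction is

$$\cos^2\big(\bar t/\sqrt{\bar S}\big)+O(\bar t\,ab).$$

Take $\bar t\equiv\pi/4\pmod\pi$, and compare strings of Hamming weights $b/2$ and $b/2+1$. Their means are $0$ and $2/b$, so their phases differ by $\Theta(\bar t/b)$.

For sufficiently small $\epsilon$, we can choose $b=\Theta(\bar t/\epsilon)$ so that the two leading terms differ by more than $3\epsilon$. For large $L$, an estimate to error $\epsilon$ then distinguishes the two weights. This requires $\Omega(b)$ quantum queries [28], and hence $\Omega(W/\epsilon)$ queries to the material. ∎

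## References

[1] D. Jennings, K. Korzekwa, M. Lostaglio and T. Vaszary, *Physical regimes of quartic quantum advantage in elastic media simulation*, arXiv:2611.06975.

[2] P. C. S. Costa, S. Jordan and A. Ostrander, Phys. Rev. A **99**, 012323 (2019).

[3] R. Babbush, D. W. Berry, R. Kothari, R. D. Somma and N. Wiebe, Phys. Rev. X **13**, 041041 (2023).

[4] C. Bösch et al., *Quantum wave simulation with sources and loss functions*, Phys. Rev. Research (2025).

[5] M. Schade et al., *Quantum simulation of dissipative non-Markovian coupled classical oscillators*, arXiv:2609.20721.

[6] *Quantum simulation of wave propagation in heterogeneous media: logarithmic gate counts per time-step on general hardware topology*, arXiv:2612.15363.

[7] K. Sakamoto and K. Fujii, arXiv:2505.10445.

[8] *Experimentally certifiable quantum advantage for oscillator model verification*, arXiv:2612.13595.

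[9] M. Deiml and D. Peterseim, *Quantum realization of the finite element method*, arXiv:2403.19512.

[10] K. Suresh, *Mesh-independent preconditioning of quantum linear solvers for the periodic two-phase Poisson problem*, arXiv:2610.41690.

[11] X. Li, arXiv:2606.01270; *Exponential reduction of mesh dependence in quantum estimation of parabolic PDE observables*, arXiv:2607.18113.

[12] Y. Tong, D. An, N. Wiebe and L. Lin, Phys. Rev. A **104**, 032422 (2021).

[13] D. An, N. Linden, J.-P. Liu, A. Montanaro, C. Shao and J. Wang, Quantum **5**, 481 (2021).

[14] A. Zlokapa and R. D. Somma, arXiv:2404.03644.

[15] D. W. Berry, A. S. Rawat, S. Simon and G. H. Low, arXiv:2610.02939.

[16] D. J. Eyre and G. W. Milton, Eur. Phys. J. Appl. Phys. **6**, 41 (1999).

[17] N. J. Cerf, C. Adami and P. G. Kwiat, Phys. Rev. A **57**, R1477 (1998).

[18] S. Aaronson and A. Ambainis, SIAM J. Comput. **47**, 982 (2018).

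[19] N. Bansal and M. Sinha, *k-Forrelation optimally separates quantum and classical query complexity*, STOC 2021, arXiv:2008.07003.

[20] U. Girish, A. Tal and K. Wu, *Fourier growth of parity decision trees*, CCC 2021, arXiv:2103.11604.

[21] S. Ben-David and E. Blais, *A tight composition theorem for the randomized query complexity of partial functions*, FOCS 2020, arXiv:2002.10809.

[22] L. Hales and S. Hallgren, *An improved quantum Fourier transform algorithm and applications*, FOCS 2000.

[23] A. Gilyén, Y. Su, G. H. Low and N. Wiebe, *Quantum singular value transformation and beyond*, STOC 2019.

[24] D. Motlagh and N. Wiebe, PRX Quantum **5**, 020368 (2024).

[25] G. Brassard, P. Høyer, M. Mosca and A. Tapp, Contemp. Math. **305**, 53 (2002).

[26] R. Hill, J. Mech. Phys. Solids **11**, 357 (1963).

[27] M. M. Crum, Q. J. Math. **6**, 121 (1955).

[28] A. Nayak and F. Wu, *The quantum query complexity of approximating the median and related statistics*, STOC 1999.
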